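\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb,amstext,mathrsfs}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\id}{\mathrm{id}}

\begin{document}

\title[A short proof of the holomorphic closing lemmas]{A short proof of the closing lemmas \\ on highly flexible complex manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the closing lemmas of Arosio and L\'arusson for automorphisms of Stein manifolds with the density property and for endomorphisms of Oka-Stein manifolds.  The hard step is to show that a non-wandering point is periodic if the orbits near it stay bounded under all small perturbations of the map.  We deduce this from Cauchy estimates, by perturbing the map $f$ in the direction of $f^m-\id$ for a suitable $m$.  No limit maps, Lie groups, or totally real orbits are needed.  We also remove the homogeneity hypothesis from the closing lemma for endomorphisms.
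\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

\noindent
This paper returns to the closing lemmas that Forn\ae ss and Sibony introduced for holomorphic self-maps of $\C^n$ \cite{FS1997} and that Arosio and L\'arusson extended to two large classes of Stein manifolds \cite[Theorem 2]{AL2020}.  These results underlie the later descriptions of the dynamics of generic endomorphisms and automorphisms in \cite{AL2022, AL2025}.  Our aim is to give them a simpler proof.

Manifolds are assumed to be connected.  The monoid $\End X$ of holomorphic self-maps of a complex manifold $X$ and the group $\Aut X$ of its automorphisms carry the compact-open topology, in which composition and inversion are continuous.  A manifold is {\it Oka-Stein} if it is both Oka and Stein.  It has the {\it density property} if the holomorphic vector fields that are complete in complex time generate a dense Lie subalgebra of the algebra of all holomorphic vector fields.

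A point $p$ is {\it non-wandering} for $f\in\End X$ if each neighbourhood $V$ of $p$ meets $f^j(V)$ for some $j\geq 1$.  A periodic point $p$ of period $m$ is {\it hyperbolic} if $d_pf^m$ has no eigenvalue on the unit circle.  For a compact set $K\subset X$, put
\[ T_K^\pm=\{(x,g)\in X\times\Aut X : g^{\pm j}(x)\in K \textrm{ for all } j\geq 0\}. \]
Following \cite{AL2020}, we call $p$ {\it tame} for $f\in\Aut X$ if the following implication holds: if $(p,f)$ is an interior point of $T_K^+\cup T_K^-$ for some compact $K$, then it is an interior point of $T_L^+$ or of $T_L^-$ for some compact $L$.

We shall prove the following theorem.

\begin{theorem}  \label{t:closing}
{\rm (a)}  Let $X$ be a Stein manifold with the density property and let $p$ be non-wandering and tame for $f\in\Aut X$.  Then $f$ is a limit of automorphisms that have $p$ as a hyperbolic periodic point.

{\rm (b)}  Let $X$ be an Oka-Stein manifold and let $p$ be non-wandering for $f\in\End X$.  Then $f$ is a limit of endomorphisms that have $p$ as a hyperbolic periodic point.
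\end{theorem}

Part (a) is \cite[Theorem 2(a)]{AL2020}.  Part (b) contains both \cite[Theorem 2(b)]{AL2020}, where $\Aut X$ is assumed to act transitively, and \cite[Theorem 2(c)]{AL2020}, where the periodic point is only required to be near $p$.

From now on, $\mathscr S$ stands for $\Aut X$ in the setting of (a) and for $\End X$ in the setting of (b).  A map $f\in\mathscr S$ is {\it robustly non-expelling} at $p$ if there are a compact set $K\subset X$ and neighbourhoods $V$ of $p$ in $X$ and $W$ of $f$ in $\mathscr S$ such that
\begin{equation}  \label{e:rne}
g^j(V)\subset K \qquad\textrm{for all } g\in W \textrm{ and } j\geq 0.
\end{equation}
Orbits that leave a large compact set can be closed by changing the map far away.  The difficulty of the theorem therefore lies in the next result.

\begin{proposition}  \label{p:key}
If $f\in\mathscr S$ is robustly non-expelling at a non-wandering point $p$, then $p$ is periodic for $f$.
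\end{proposition}

The only previous proof that we know is Step 1 of the proof of \cite[Theorem 2]{AL2020}, which follows \cite{FS1997}, relies on several arguments from \cite{AL2019}, and is quoted in \cite{AL2022, AL2025}.  There, one constructs an invariant Runge open set and, as a limit of iterates, a holomorphic retraction onto a submanifold.  On a finite union of such submanifolds, $f$ generates a compact abelian Lie group.  The orbits of this group are shown to be totally real, and one of them to be holomorphically convex.  Finite orbits are treated separately.  Otherwise the convex orbit carries an invariant vector field without zeros, which can be approximated by global fields.  Perturbing $f$ along such a field makes the derivatives of the iterates with respect to the parameter grow linearly, contrary to the Cauchy estimates.

We keep this last contradiction and dispense with the construction that leads up to it.  The point is that the vector field need not be exactly invariant.  To explain the idea, take $X=\C^n$ and suppose that $f^m(p)$ is at a small distance $\delta>0$ from $p$.  The field $f^m-\id$ has length $\delta$ at $p$.  Since $f^m$ commutes with $f$, Taylor's formula shows that along the orbit of $p$ this field is invariant up to an error $O(\delta^2)$, uniformly in time.  That is enough to produce linear growth.  Moreover, the field is globally defined from the start, so there is no need to find a holomorphically convex invariant set.

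\begin{remark}
(a)  The division of the proof into two cases, the surgery on escaping orbits, and the conflict between linear growth and the Cauchy estimates are due to Forn\ae ss and Sibony; we use them in the form given in \cite{AL2020}.  Lemmas \ref{l:velocities} and \ref{l:jets} below are standard; compare \cite[Section 2]{AL2020}, \cite[Section 3]{Varolin2000}, and \cite[Section 2]{RU2019}.  The bound on return times in the proof of Proposition \ref{p:key} is a familiar argument about equicontinuous systems.  Viewing $g-\id$, for $g$ near the identity, as an approximate infinitesimal generator goes back to H.~Cartan \cite{Cartan1935}.  What we believe to be new is the direct use of $f^m-\id$ as the perturbation, and the use of a local inverse in place of homogeneity in part (b).

(b)  No result of \cite{FS1997, AL2019, AL2020} is used in our proof.  We do not remove the tameness hypothesis from part (a), and we do not consider the results of \cite{AL2020} on volume-preserving automorphisms.
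\end{remark}

\section{Proofs}
\label{sec:proofs}

\noindent
In this section we prove two lemmas on perturbations of the identity, then Proposition \ref{p:key}, and finally Theorem \ref{t:closing}.

Embed $X$ as a closed submanifold of $\C^N$.  By the Docquier-Grauert theorem, there is a holomorphic retraction $\rho:U\to X$ of an open neighbourhood $U$ of $X$ in $\C^N$ \cite[Section 3.3]{Forstneric2017}.  Tangent vectors to $X$ are regarded as vectors in $\C^N$, norms are Euclidean, and $B(x,r)$ denotes an open ball in $\C^N$.  Apart from basic Stein theory, we quote two results, both of which are also used in \cite{AL2020}.

\smallskip\noindent
{\bf (O)} \cite[Theorem 5.4.4]{Forstneric2017}.  {\it Let $X$ be Oka.  Let $S$ be a Stein manifold, $L\subset S$ a holomorphically convex compact set, possibly empty, and $T\subset S$ a closed subvariety.  If a continuous map $\phi:S\to X$ is holomorphic near $L\cup T$, then there are holomorphic maps $S\to X$ that agree with $\phi$ to first order along $T$ and are arbitrarily close to $\phi$ on $L$.}

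\smallskip\noindent
{\bf (V)} \cite[Theorem 2]{Varolin2000}.  {\it Let $X$ be Stein with the density property.  Let $L\subset X$ be a holomorphically convex compact set, $E\subset L$ a finite set, and $x,y\in X\setminus L$.  Then there are automorphisms of $X$, arbitrarily close to the identity on $L$, that fix each point of $E$ and take $x$ to $y$.}

\smallskip
As in \cite{AL2020}, a vector field $\eta$ on $X$ is called a {\it velocity} if $\eta=\partial_t\Psi_t\vert_{t=0}$ for a family of maps $\Psi_t\in\mathscr S$, $t\in\C$, such that $\Psi_0=\id$ and $\Psi_t(x)$ is holomorphic in $(t,x)$.

\begin{lemma}  \label{l:velocities}
The velocities form a dense linear subspace of the space of holomorphic vector fields on $X$.
\end{lemma}

\begin{proof}
Composing families adds their velocities, and rescaling $t$ multiplies a velocity by a scalar.  So we have a linear subspace.  Let $\mathscr V$ be its closure.

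In the automorphism case, let $v$ be a complete field with flow $\varphi_s$.  Then $v$ is a velocity.  Conjugating families by $\varphi_s$ shows that $\varphi_s^*\mathscr V\subset\mathscr V$, so
\[ [v,w]=\lim_{s\to 0}\frac{\varphi_s^*w-w}{s}\in\mathscr V \qquad\textrm{for all } w\in\mathscr V. \]
Thus $\mathscr V$ contains the Lie algebra generated by the complete fields, which is dense.

In the endomorphism case, every holomorphic vector field $\xi$ is a velocity.  Indeed, choose a continuous function $\chi:\C\times X\to[0,1]$ that equals $1$ near $\{0\}\times X$ and vanishes at $(t,x)$ unless the segment from $x$ to $x+t\xi(x)$ lies in $U$.  Now apply (O) with $S=\C\times X$ and $T=\{0\}\times X$ to the map $(t,x)\mapsto\rho\big(x+\chi(t,x)\,t\,\xi(x)\big)$.
\end{proof}

\begin{lemma}  \label{l:jets}
Let $E\subset X$ be finite and let $W$ be a neighbourhood of $\id$ in $\mathscr S$.  The $1$-jets along $E$ of the maps in $W$ form a neighbourhood of the $1$-jet of $\id$ in the space of all $1$-jets along $E$.
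\end{lemma}

\begin{proof}
Choose charts at the points of $E$.  The $1$-jets along $E$ of vector fields, and of maps near the identity, then become elements of one finite-dimensional vector space $J$.  By Cartan's Theorem B, every element of $J$ is the jet of a holomorphic vector field on $X$.  By Lemma \ref{l:velocities}, the jets of velocities form a dense subspace of $J$, hence all of $J$.  Take families $\Psi^1,\ldots,\Psi^d$ such that the jets of their velocities form a basis of $J$.  This basis consists of the partial derivatives at $t=0$ of the jet of $\Psi^1_{t_1}\circ\cdots\circ\Psi^d_{t_d}$.  Since this composition lies in $W$ for small $t\in\C^d$, the inverse function theorem completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:key}]
Suppose that $p$ is not periodic.  Let $V$, $W$, and $K$ be as in \eqref{e:rne}, and write
\[ p_i=f^i(p)\in K, \qquad F_k=f^k\circ\rho:U\to\C^N, \qquad i,k\geq 0. \]
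Choose $r>0$ with $B(p,2r)\subset\rho^{-1}(V)$.  Each $F_k$ maps $B(p,2r)$ into $K$, so the Cauchy estimates give $A\geq 1$ such that
\begin{equation}  \label{e:lip}
\lvert F_k(x)-F_k(y)\rvert\leq A\lvert x-y\rvert \qquad\textrm{for all } x,y\in B(p,r) \textrm{ and } k\geq 0.
\end{equation}
As $p$ is non-wandering, there are $x_\nu\to p$ in $X$ and $j_\nu\geq 1$ with $f^{j_\nu}(x_\nu)\to p$.  By \eqref{e:lip}, $p_{j_\nu}\to p$.  As $p$ is not periodic, $j_\nu\to\infty$.

\smallskip\noindent
{\it Claim.}  There is $\epsilon>0$ such that the maps $F_k$, $k\geq 0$, are defined and uniformly bounded on the union of the balls $B(p_i,2\epsilon)$, $i\geq 0$.

\smallskip\noindent
{\it Proof.}  We first show that the set $R=\{i\geq 0:\lvert p_i-p\rvert<r\}$ has bounded gaps.  Choose a finite set $R_0\subset R$ such that for each $i\in R$ there is $a\in R_0$ with $\lvert p_i-p_a\rvert<r/(2A)$.  Choose $\ell>\max R_0$ with $\lvert p_\ell-p\rvert<r/2$.  For such $i$ and $a$, \eqref{e:lip} gives
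\[ \lvert p_{i+\ell-a}-p\rvert\leq\lvert F_{\ell-a}(p_i)-F_{\ell-a}(p_a)\rvert+\lvert p_\ell-p\rvert<r. \]
So each element of $R$ is followed by another within $\ell$ steps.  Since $0\in R$, for every $i\geq 0$ there is $s\in\{0,\ldots,\ell\}$ with $i+s\in R$.

Take $\epsilon$ so small that the closed $2\epsilon$-neighbourhood $K'$ of $K$ lies in $U$ and that each of $F_0,\ldots,F_\ell$ maps points of $K'$ less than $2\epsilon$ apart to points less than $r$ apart.  For $i$ and $s$ as above, $F_s$ maps $B(p_i,2\epsilon)$ into $X\cap B(p,2r)\subset V$.  Hence $F_k$ maps $B(p_i,2\epsilon)$ into $K$ for all $k\geq\ell$.  The finitely many remaining $F_k$ are bounded on $K'$.  This proves the claim.

\smallskip
By the claim and the Cauchy estimates, there is $M>0$ such that for all $i,k\geq 0$ and all $v\in\C^N$ with $\lvert v\rvert\leq\epsilon$,
\begin{equation}  \label{e:taylor}
\lVert d_{p_i}F_k\rVert\leq M, \qquad \lvert F_k(p_i+v)-p_{i+k}-d_{p_i}F_k(v)\rvert\leq M\lvert v\rvert^2.
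\end{equation}
Put $C=M(A^2+1)$ and fix $m\geq 1$ such that $\delta=\lvert p_m-p\rvert$ satisfies
\[ 0<\delta<\min\{r,\ \epsilon/A,\ 1/C\}. \]
Let $v_i=p_{i+m}-p_i=F_i(p_m)-F_i(p)$.  By \eqref{e:lip}, $\lvert v_i\rvert\leq A\delta<\epsilon$.  Since $F_k(p_i+v_i)-p_{i+k}=v_{i+k}$, we obtain from \eqref{e:taylor} that
\begin{equation}  \label{e:almost}
\lvert d_{p_i}F_k(v_i)-v_{i+k}\rvert\leq MA^2\delta^2 \qquad\textrm{for all } i,k\geq 0.
\end{equation}

Now consider the holomorphic vector field
\[ \xi(x)=d_x\rho\,\big(f^m(x)-x\big) \]
on $X$.  It satisfies $d_{p_i}f^k(\xi(p_i))=d_{p_i}F_k(v_i)$.  By Lemma \ref{l:velocities}, there is a family $\Psi_t$ whose velocity $\eta$ satisfies $\lvert\eta-\xi\rvert\leq\delta^2$ on $K$.  As $d_{p_i}f^k$ is a restriction of $d_{p_i}F_k$, its norm is at most $M$, so \eqref{e:almost} yields
\begin{equation}  \label{e:eta}
\lvert d_{p_i}f^k(\eta(p_i))-v_{i+k}\rvert\leq C\delta^2 \qquad\textrm{for all } i,k\geq 0.
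\end{equation}

Let $u_j(t)=(\Psi_t\circ f)^j(p)$.  For $t$ in some disc about $0$, we have $\Psi_t\circ f\in W$.  All the maps $u_j$ take this disc into $K$, so the sequence $(u_j'(0))$ is bounded.  On the other hand, by the chain rule,
\[ u_j'(0)=\sum_{i=1}^j d_{p_i}f^{j-i}(\eta(p_i)). \]
By \eqref{e:eta}, each of the $j$ terms is within $C\delta^2$ of $v_j$, so
\[ \lvert u_j'(0)/j-v_j\rvert\leq C\delta^2. \]
Let $j\to\infty$ along $(j_\nu)$.  Then $u_j'(0)/j\to 0$ and $v_j=f^m(p_j)-p_j\to p_m-p$.  Hence $\delta\leq C\delta^2$, contrary to the choice of $m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:closing}]
It is enough to approximate $f$ by maps in $\mathscr S$ for which $p$ is periodic.  Indeed, let $p$ have minimal period $m$ under $g\in\mathscr S$.  For real $\lambda$ near $1$, Lemma \ref{l:jets} provides $h\in\mathscr S$ near the identity that fixes each point of the cycle and has derivative $\lambda\,\id$ at $p$ and $\id$ at the other points.  Then $d_p(h\circ g)^m=\lambda\,d_pg^m$, so $p$ is a hyperbolic periodic point of $h\circ g$ for all but finitely many such $\lambda$.

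\smallskip\noindent
{\bf Step 1.}  If $f$ is robustly non-expelling at $p$, then $p$ is periodic for $f$ by Proposition \ref{p:key}.  In the automorphism case, the same conclusion holds if $f^{-1}$ is robustly non-expelling at $p$, because $p$ is also non-wandering for $f^{-1}$.

\smallskip\noindent
{\bf Step 2.}  Suppose that Step 1 does not apply.  Let $L\subset X$ be a holomorphically convex compact neighbourhood of $p$.  There are pairs $(q,g)\in L\times\mathscr S$, arbitrarily close to $(p,f)$, such that the forward $g$-orbit of $q$ leaves $L$.  In the automorphism case, we may require the backward orbit to leave $L$ as well.  For in that case $(p,f)$ is not interior to any $T_K^+$ or $T_K^-$, so by tameness it is not interior to $T_L^+\cup T_L^-$.

Write $q_k=g^k(q)$ and let $b\geq 1$ be least with $q_b\notin L$.  By Lemma \ref{l:jets}, there is $\psi\in\mathscr S$ with $\psi(p)=q$, and $\psi$ may be taken as close to the identity as we like if $q$ is close enough to $p$.  We will find $h\in\mathscr S$, as close to the identity on $L$ as we like, such that $p$ is periodic for
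\[ G=\psi^{-1}\circ h\circ g\circ\psi \qquad\textrm{or}\qquad G=h\circ g\circ\psi \]
in the automorphism or endomorphism case, respectively.  Letting $L$ run through an exhaustion of $X$, we can then arrange that $g\to f$, $\psi\to\id$, and $h\to\id$.  Thus $G\to f$, as required.

In the automorphism case, let $a\geq 1$ be least with $q_{-a}\notin L$.  By (V), there is $h\in\Aut X$, arbitrarily close to the identity on $L$, that fixes $q_k$ for $-a<k<b$ and takes $q_b$ to $q_{-a}$.  The orbit of $q$ under $h\circ g$ is
\[ q_0,\ \ldots,\ q_{b-1},\ q_{-a},\ \ldots,\ q_{-1},\ q_0,\ \ldots, \]
so $p=\psi^{-1}(q)$ is periodic for $G$.

In the endomorphism case, fix in advance a relatively compact open neighbourhood $\Omega$ of $L$ and a continuous function $\chi:X\to[0,1]$ with compact support in $\Omega$ that equals $1$ near $L$.  If $\psi$ is close enough to the identity, then, by the Cauchy estimates and the inverse function theorem, there is a holomorphic map $\sigma:\Omega\to X$ with $\psi\circ\sigma=\id$, and $\sigma$ tends uniformly to the inclusion as $\psi\to\id$.  The formula
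\[ \phi(x)=\rho\big(x+\chi(x)(\sigma(x)-x)\big), \]
with $\phi=\id$ outside $\Omega$, then defines a continuous map $X\to X$ equal to $\sigma$ near $L$.  Since $X$ is path connected, we can alter $\phi$ in a small closed coordinate ball about $q_b$, disjoint from $L$, so that it is constantly $p$ near $q_b$.  Applying (O) with $S=X$ and $T=\{q_1,\ldots,q_b\}$, we obtain $h\in\End X$, arbitrarily close to $\sigma$ on $L$, such that
\[ \psi(h(q_k))=q_k \quad\textrm{for } 1\leq k<b, \qquad h(q_b)=p. \]
By induction, $G^k(p)=h(q_k)$ for $1\leq k\leq b$.  In particular, $G^b(p)=p$.
\end{proof}

\end{document}
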